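\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\DeclareRobustCommand{\Le}{\text{\reflectbox{$\mathrm{L}$}}}

\title{Positroid links and triangular fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casals, Gorsky, Gorsky and Simental attached four Legendrian links to a positroid and proved that they are Legendrian isotopic up to unlinked unknots. We give a short proof of this theorem. When the arcs of a juggling diagram are drawn as tents and continued through the floor, they form the permutation braid occurring in the Richardson link. Closing the tents with horizontal segments gives a front for that link, and raising the segments is the required isotopy. The same diagram gives the equivalences between the underlying braids.
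\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this article is to give an elementary proof of the main theorem of Casals, E.~Gorsky, M.~Gorsky and Simental \cite{CGGS}. A positroid of rank $k$ on $n$ elements can be recorded by a pair of permutations $(u,w)$, a bounded affine permutation $f$, a cyclic rank matrix $r$ or a Le diagram $\Le$. Each record leads to a braid and to a Legendrian link, and the theorem says that the four links agree up to unlinked unknots. The difficulty is that the braid of $(u,w)$ has $n$ strands and the other three have $k$.

\noindent We write down one family of polygonal fronts, with edges of slopes $-1$, $0$ and $1$, parametrized by the depths of its $n$ horizontal edges. A comparison of slopes shows that the Legendrian isotopy class is constant in the family. When all horizontal edges are deep, the front is the $n$-stranded link. When $n-k$ of them are shallow, it is the $k$-stranded link together with $n-k$ small triangles, each of which is a Reidemeister I loop or an unknot. Figure \ref{fig:front} shows both cases.

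\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55,line join=round]
\begin{scope}
\draw[gray,dashed] (-3,0)--(7,0);
\draw[thick] (0,1)--(-4.2,-3.2)--(7.2,-3.2)--(2.5,1.5)--(-1.4,-2.4)--(3.4,-2.4)--cycle;
\draw[thick,blue] (1.5,1.5)--(-2.8,-2.8)--(7.8,-2.8)--(4,1)--(1.4,-1.6)--(4.6,-1.6)--cycle;
\draw[thick,red] (2,0)--(0,-2)--(4,-2)--cycle;
\end{scope}
\begin{scope}[xshift=13.5cm]
\draw[gray,dashed] (-3,0)--(7,0);
\draw[thick] (0,1)--(-4.2,-3.2)--(7.2,-3.2)--(2.5,1.5)--(0.58,-0.42)--(1.42,-0.42)--cycle;
\draw[thick,blue] (1.5,1.5)--(-2.8,-2.8)--(7.8,-2.8)--(4,1)--(2.66,-0.34)--(3.34,-0.34)--cycle;
\draw[thick,red] (2,0)--(1.62,-0.38)--(2.38,-0.38)--cycle;
\end{scope}
\end{tikzpicture}
\caption{Two triangular fronts for $f=[4,2,5,6,8]$, where $k=2$, $w=[4,5,1,2,3]$ and $u=[1,3,4,2,5]$. (Left) The Richardson link. (Right) The juggling link, with two Reidemeister I loops and one unknot. The juggling braid $\s_1^3$ lies above the dashed floor.}
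\label{fig:front}
\end{figure}

\subsection{Scientific Context}
The four kinds of positroid data and the bijections between them come from Postnikov \cite{Post} and Knutson, Lam and Speyer \cite{KLS}. Shende, Treumann, Williams and Zaslow \cite{STWZ} introduced the braid of a cyclic rank matrix, and Galashin and Lam \cite{GL} introduced the smooth Richardson link. The juggling and Le braids, and the Legendrian comparison of all four, are due to \cite{CGGS}. See \cite{ABCCLW} for an application to Lagrangian cobordisms.

The only earlier proof of the Legendrian comparison that we know is the one in \cite{CGGS}. It first brings the juggling diagram into a normal form, using results on higher Bruhat orders, and computes a braid word in terms of an inversion statistic. It then proves a generalized Legendrian destabilization lemma and applies it $n-k$ times, following the words of the intermediate braids by induction. We remove the same $n-k$ strands, but shrink them all at once. The normal form, the statistic, the destabilization lemma and the intermediate words are then unnecessary.

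Several of our ingredients are known. Tents are the staircase diagrams of \cite[Section 3]{STWZ} drawn in diagonal coordinates, and interval braids are read off such diagrams in \cite[Section 2.1]{CLSBW}. The freedom to change the shape of the juggling arcs is remarked in \cite[Section 2.3]{CGGS}, and our short treatment of the matrix braid is essentially that of \cite[Section 2.6]{CGGS}. Polygonal fronts are standard in the theory of grid diagrams \cite{NT}. In the smooth category, Galashin and Lam \cite{GL2} identified the Richardson link with a grid link, and Razumovsky \cite{Raz} used diagonal grid diagrams to pass between two braid presentations of a Lorenz link. The contribution of this article is the family of fronts in Subsection \ref{ssec:triangular} and its use in the proof.

\subsection{Main Results}
Throughout, $u\le w$ are permutations in $S_n$ with $w$ $k$-Grassmannian, and $f$, $r$ and $\Le$ are the bounded affine permutation, cyclic rank matrix and Le diagram of the same positroid. We set
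$$\varphi:=\#\{i\in[1,n]: f(i)=i\}.$$
Section \ref{sec:braids} recalls the Richardson, juggling, Le and matrix braids $R_n(u,w)$, $J_k(f)$, $D_k(\Le)$ and $M_k(r)$. They are related as follows, cf.~\cite[Theorem 1.1]{CGGS} and the comments on half twists in Section \ref{sec:remarks}.

\begin{thm}\label{thm:braids}
The following hold:
\begin{itemize}
\item[(i)] $R_n(u,w)$ can be turned into $\Delta_k^{-1}J_k(f)$ by conjugations, $n-k-\varphi$ positive Markov destabilizations and $\varphi$ deletions of an unlinked strand.
\item[(ii)] $J_k(f)=\Delta_kD_k(\Le)$.
\item[(iii)] $M_k(r)=J_k(f)\Delta_k$.\hfill$\Box$
\end{itemize}
\end{thm}

\noindent Subsection \ref{ssec:links} recalls the four Legendrian links. The main result is \cite[Theorem 1.2]{CGGS}, which we state with the number of unknots made explicit.

\begin{thm}\label{thm:main}
The links $\La(f)$, $\La(r)$ and $\La(\Le)$ are Legendrian isotopic in $(\R^3,\xi_{st})$. The link $\La(u,w)$ is Legendrian isotopic to the union of $\La(f)$ and $\varphi$ unlinked max-tb Legendrian unknots.\hfill$\Box$
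\end{thm}

\noindent Theorem \ref{thm:main} is proven in Subsection \ref{ssec:proof}. Apart from the definitions, the proof uses only the braid relations and the Legendrian Reidemeister moves. Theorem \ref{thm:braids}.(i) is not needed for it and is proven afterwards, in Subsection \ref{ssec:markov}. The results of \cite{CGGS} on algebraic varieties are outside the scope of this article.\\

\noindent{\bf Notational Conventions}: We follow \cite{CGGS}. Permutations are composed as functions, $w_0$ is the longest element of the symmetric group at hand, and $v^*:=w_0vw_0$. A positive braid diagram consists of $m$ graphs in the $(x,z)$-plane, all oriented rightwards or all oriented leftwards. Positions are numbered from the top, and $\s_p$ is a crossing of the strands in positions $p$ and $p+1$. The first crossing met along the orientation is the rightmost letter of the word, so the permutation of a braid sends initial positions to final positions. If any two strands cross at most once and the permutation is $v$, the braid is denoted by $\beta(v)$. In particular,
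$$\Delta_m:=\beta(w_0)=(\s_1)(\s_2\s_1)\cdots(\s_{m-1}\cdots\s_1).$$
Equalities between positive words are meant in the positive braid monoid. We call the line $z=0$ the \emph{floor}.\hfill$\Box$

\section{Positroid Braids and Tents}\label{sec:braids}

In this section we redraw the juggling diagram with straight edges. The Le braid and the matrix braid are then read off that drawing, in Subsections \ref{ssec:Le} and \ref{ssec:matrix}.

\subsection{Combinatorial Data}
A $k$-bounded affine permutation of size $n$ is a bijection $f:\Z\to\Z$ with $f(i+n)=f(i)+n$ and $i\le f(i)\le i+n$, such that $f(i)>n$ for exactly $k$ elements $i\in[1,n]$. The other data are obtained from $f$ as follows.

\smallskip
\noindent\emph{The pair $(u,w)$} \cite[Proposition 3.15]{KLS}. The values $w(1)<\dots<w(k)$ are the elements $i\in[1,n]$ with $f(i)>n$, and $w(k+1)<\dots<w(n)$ are the remaining ones. Put
$$g(a):=w(a)-n\quad\text{for }a\le k,\qquad g(a):=w(a)\quad\text{for }a>k.$$
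Then $u(a)=f(g(a))$. The inequalities that we need are
\begin{equation}\label{eq:g}
g(1)<\dots<g(k)\le0<g(k+1)<\dots<g(n),\qquad g(a)\le u(a).
\end{equation}

\noindent\emph{The Le diagram} \cite[Section 19]{Post}. This is a Young diagram in a $k\times(n-k)$ rectangle, in French notation, with dots in some boxes. Number the steps of its northeast boundary $1,\dots,n$ from northwest to southeast. Number the rows $1,\dots,k$ from the top and the columns $k+1,\dots,n$ from the left. \emph{Wire $a$} enters at the left of row $a$ or at the bottom of column $a$. It travels north and east, turning exactly at the dots. The diagram $\Le$ of $(u,w)$ has three properties: row or column $a$ ends at step $w(a)$, wire $a$ ends at step $u(a)$, and two wires cross at most once. In particular, column $a$ has no dots if and only if $u(a)=w(a)$.

\smallskip
\noindent\emph{The cyclic rank matrix} \cite[Section 3.3]{KLS}. Its entries are $r_{ij}=\#\{l\in\Z: i\le l\le j<f(l)\}$ for $i,j\in\Z$.

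\subsection{Richardson and Juggling Braids}

\begin{definition}\label{def:RJ}
The \emph{Richardson braid} is $R_n(u,w):=\beta(u^*)^{-1}\beta(w^*)$, and its positive version is $R_n^+(u,w):=\beta(u^{-1}w_0)\beta(w^*)=\Delta_nR_n(u,w)$.

For each $a$ with $g(a)<u(a)$, draw the upper semicircle from $(u(a),0)$ to $(g(a),0)$, and join semicircles that share a foot. This gives $k$ strands, oriented leftwards, that begin at $w(1),\dots,w(k)$ and end at $g(1),\dots,g(k)$. Prolong them below the floor, with slope $-1$ at their right ends and slope $1$ at their left ends. The resulting positive braid is the \emph{juggling braid} $J_k(f)$.\hfill$\Box$
\end{definition}

Let $c_a:=\frac12(u(a)+g(a))$ and $\rho_a:=\frac12(u(a)-g(a))\ge0$. For every $a\in[1,n]$, \emph{tent $a$} is the graph of
$$z=\rho_a-|x-c_a|=\min\{u(a)-x,\ x-g(a)\},\qquad x\in\R,$$
oriented leftwards. It meets the floor at $u(a)$ and $g(a)$.

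\begin{lemma}\label{lem:tents}
\begin{itemize}
\item[(a)] The $n$ tents form the braid $\beta(u^{-1}w_0)$.
\item[(b)] The braid $J_k(f)$ is unchanged if each semicircle is replaced by the part of the corresponding tent above the floor.
\end{itemize}
\end{lemma}

\begin{proof}
For $q\ge1$ the function $|x-c_a|^q-|x-c_b|^q$ is monotone. Taking $q=1$ shows that two tents cross at most once. Tent $a$ starts in position $w_0u(a)$, and by \eqref{eq:g} it ends in position $a$. This gives (a).

For (b), deform the semicircles through the arcs $|x-c_a|^q+z^q=\rho_a^q$, $z\ge0$, with $q$ decreasing from $2$ to $1$. By the same monotonicity, two arcs cross once if their feet alternate, and are otherwise disjoint above the floor. No crossing is created or destroyed, so the word changes only by braid relations.
\end{proof}

\noindent From now on, $J_k(f)$ is drawn with tents.

\subsection{Le Braid}\label{ssec:Le}
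The construction in \cite[Section 2.5]{CGGS} adds the columns of $\Le$ in the order $a=n,n-1,\dots,k+1$. Each column $a$ with a dot carries a path, which descends from step $w(a)$ to the lowest dot and then follows wire $a$ to step $u(a)$. Two paths are concatenated if one ends where the other starts. A step is \emph{marked} if it starts a maximal concatenation, or if it is vertical and no path ends there.

Let $T_a$ be the set of marked steps just before column $a$ is added, with the steps numbered as in the full diagram. Thus $T_n=\{w(1),\dots,w(k)\}$. Adding column $a$ replaces $u(a)$ by $w(a)$ in this set if the column has a dot, and changes nothing otherwise.

\begin{definition}\label{def:Le}
Put $I_a:=1$ if column $a$ has no dots. Otherwise put $I_a:=\s_{h-1}\cdots\s_{k-t+1}$, where $h$ is the height of the column and $u(a)$ is the $t$-th smallest element of $T_a$. Let $D^{(1)}:=I_{k+1}\cdots I_n$.

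Let $D^{(2)}$ be the braid formed by the wires $1,\dots,k$, read backwards, with negative crossings. Its permutation $\pi$ sends the position of $u(a)$ in the decreasing arrangement of $u(1),\dots,u(k)$ to $k+1-a$. The \emph{Le braid} is $D_k(\Le):=D^{(2)}D^{(1)}$.\hfill$\Box$
\end{definition}

\begin{prop}\label{prop:Le}
We have $J_k(f)=\beta(w_0\pi)D^{(1)}=\Delta_kD_k(\Le)$.
\end{prop}

\begin{proof}
Read the crossings of $J_k(f)$ by sweeping with the lines $x-z=s$, where $s$ decreases. The crossings on each strand are met in their order, so this gives a word for $J_k(f)$. For non-integer $s>0$, each strand meets the sweeping line on an edge $x+z=l$. Call $l$ its label. Higher strands have larger labels, and the initial set of labels is $T_n$.

While $s>0$, changes occur only at the values $s=w(a)$ with $a>k$ and $u(a)\ne w(a)$. There the strand labeled $u(a)$ runs down the left side of tent $a$, crosses the strands with intermediate labels, and acquires the label $w(a)$. Hence the labels just before this change form $T_a$, and the strand starts in position $k-t+1$. The labels below $w(a)$ have not yet changed, so they are the $k-h$ vertical steps preceding step $w(a)$. The strand therefore ends in position $h$, and its crossings spell $I_a$.

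At $s=\frac12$ the labels are $u(1),\dots,u(k)$. From then on the strand labeled $u(a)$ follows tent $a$ and ends in position $a$. Two tents cross at most once, so this last part is $\beta(w_0\pi)$. Finally, $D^{(2)}=\beta(\pi^{-1})^{-1}$ and $\Delta_k=\beta(w_0\pi)\beta(\pi^{-1})$, which gives the second equality.
\end{proof}

\subsection{Matrix Braid}\label{ssec:matrix}
Draw a wall between every two adjacent entries of $r$ that differ, and regard a point where four walls meet as a crossing. Write $(i,j)$ for the lower left corner of the entry $r_{ij}$. We have $r_{ij}\ne r_{i+1,j}$ exactly when $i\le j<f(i)$, and $r_{ij}\ne r_{i,j-1}$ exactly when $f^{-1}(j)<i\le j$. The walls thus form the segments joining $(i,f(i))$ to $(i,i)$ and $(i,i)$ to $(f^{-1}(i),i)$, for $i\in\Z$.

\begin{definition}
The \emph{matrix braid} $M_k(r)$ is the part of this diagram with $\frac12\le j\le n+\frac12$, oriented towards the northwest.\hfill$\Box$
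\end{definition}

\begin{prop}\label{prop:matrix}
We have $M_k(r)=J_k(f)\Delta_k$.
\end{prop}

\begin{proof}
Use the coordinates $i=x-z$ and $j=x+z$. The walls become the parts of the tents above the floor, cut at $x+z=\frac12$ beyond all crossings, together with $k$ initial segments $E_1,\dots,E_k$. Here $E_a$ runs along $x-z=w(a)$ from the boundary $x+z=n+\frac12$ to the floor. The function $x-z$ weakly decreases along every strand and ends at a nonpositive value. Hence $E_a$ crosses the strand that begins with $E_b$ once if $b>a$, and not at all if $b<a$.

Thus $E_1$ takes the top strand straight across all the others to the bottom. Earlier crossings among the other strands can be pushed through it by braid relations, so we may slide $E_1$ to the start of the diagram. Do the same with $E_2$ among the remaining $k-1$ strands, and continue. The slid segments spell $(\s_1)(\s_2\s_1)\cdots(\s_{k-1}\cdots\s_1)=\Delta_k$. After them, the strands reach the points $(w(a),0)$ without crossings and then follow the tents. This remaining diagram is $J_k(f)$.
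\end{proof}

\noindent Propositions \ref{prop:Le} and \ref{prop:matrix} prove Parts (ii) and (iii) of Theorem \ref{thm:braids}.

\section{Legendrian Links and Triangular Fronts}\label{sec:Legendrian}

We now compare the $n$-stranded link with the $k$-stranded ones. Subsections \ref{ssec:links} and \ref{ssec:bends} contain the definitions and a standard fact about cusps. The isotopy is constructed in Subsection \ref{ssec:triangular}, and its two ends are identified in Subsection \ref{ssec:proof}.

\subsection{The four Legendrian links}\label{ssec:links}
Let $\xi_{st}=\ker(dz-y\,dx)$. A Legendrian link is recovered from its front in the $(x,z)$-plane by taking $y$ to be the slope. A smooth family of fronts gives a Legendrian isotopy as long as no two branches pass through the same point with the same slope. For this and for the Legendrian Reidemeister moves, see \cite[Section 2.3]{Etnyre}.

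We draw fronts as polygons without vertical edges. In a small neighborhood of each vertex, the corner is replaced by a cusp if $x$ has a local extremum there, and by a smooth arc otherwise. In both cases the slope passes monotonically between the slopes of the two edges.

The \emph{$(-1)$-closure} $\La_\beta$ of a positive $m$-stranded braid $\beta$ is defined as follows \cite[Section 2.2]{CasalsNg}. Take $m$ nearby vertical translates of the two-cusped front of the max-tb unknot, oriented counterclockwise, and insert $\beta$ in the lower strands. By the Reidemeister III move, its Legendrian isotopy class does not depend on the positive word for $\beta$.

\begin{definition}[{\cite[Section 3.1]{CGGS}}]\label{def:links}
The links $\La(u,w)$, $\La(f)$, $\La(r)$ and $\La(\Le)$ are the $(-1)$-closures of
$$\Delta_nR_n^+(u,w),\qquad \Delta_kJ_k(f),\qquad M_k(r),\qquad \Delta_k\beta(w_0\pi)D^{(1)},$$
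respectively.\hfill$\Box$
\end{definition}

\subsection{Permutations at the cusps}\label{ssec:bends}
A \emph{bend} is a piece of a front in which $m$ strands arrive along distinct parallel lines, turn back at one cusp each, and leave along distinct parallel lines of another slope. Number both families of lines from the top. The bend has \emph{permutation} $v$ if the strand arriving on line $p$ leaves on line $v(p)$. Strands $p<p'$ cross once if $v(p)<v(p')$, and are nested otherwise. The two ends of a $(-1)$-closure are \emph{trivial} bends, that is, bends with the identity permutation.

\begin{lemma}\label{lem:bend}
Up to Legendrian Reidemeister moves, a bend with permutation $v$ equals the trivial bend preceded by $\beta(v)$. It also equals the trivial bend followed by $\beta(v)$.
\end{lemma}

\begin{proof}
Suppose that $v(p)<v(p+1)$, and place a crossing $\s_p$ before the bend with permutation $v$. Using Reidemeister III moves, slide the crossing along the two arriving edges up to the first of their two cusps. The other strand now crosses both branches of this cusp, and a Reidemeister II move removes these two crossings. The result is the bend with permutation $vs_p$. Since $\beta(vs_p)=\beta(v)\s_p$, induction on the length proves the first statement. The second follows by reversing the orientation.
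\end{proof}

\begin{cor}\label{cor:closure}
The Legendrian isotopy class of $\La_\beta$ is invariant under cyclic rotation of $\beta$. Moreover, consider a front made of a positive braid $\gamma$ oriented leftwards, parallel return strands beneath it, and left and right bends with permutations $v'$ and $v$. This front represents $\La_{\beta(v')\gamma\beta(v)}$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:bend} with $v=s_p$, a crossing $\s_p$ can be carried through a trivial bend. This gives the first statement. For the second, make both bends trivial by Lemma \ref{lem:bend}, collecting $\beta(v')\gamma\beta(v)$ on the upper strands, and carry this braid to the lower strands.
\end{proof}

\subsection{Triangular fronts}\label{ssec:triangular}
We close up the $n$ tents with horizontal edges, as in Figure \ref{fig:front}.

\begin{definition}\label{def:front}
Given \emph{depths} $d=(d_1>d_2>\dots>d_n>0)$, put
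$$P_a:=(c_a,\rho_a),\qquad Q_a^-:=(g(a)-d_a,\,-d_a),\qquad Q_a^+:=(w(a)+d_a,\,-d_a).$$
The \emph{triangular front} $F(d)$ is the union of the polygonal paths
$$P_a\longrightarrow Q_a^-\longrightarrow Q_a^+\longrightarrow P_{u^{-1}w(a)},\qquad a\in[1,n].$$
Thus $P_a$ is the peak of tent $a$, $Q_a^-$ is a left cusp and $Q_a^+$ is a right cusp.\hfill$\Box$
\end{definition}

\noindent The three edges of the $a$-th path have positive length. They lie, in order, on the lines
\begin{equation}\label{eq:lines}
z=x-g(a),\qquad z=-d_a,\qquad z=w(a)-x.
\end{equation}
These $3n$ lines are distinct.

\begin{lemma}\label{lem:depth}
The Legendrian isotopy class of $F(d)$ does not depend on $d$.
\end{lemma}

\begin{proof}
The set of depths is convex, so join two choices by a segment. We must check that two branches never meet with the same slope. Away from the vertices this holds because the lines \eqref{eq:lines} are distinct. Each vertex lies on its own lines of two of the three slopes, so any other edge through it has the third slope. Two vertices never coincide, since they would share a line and hence be the two ends of an edge. There are three cases:
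\begin{itemize}
\item[-] At $Q_a^-$ the cusp has slopes in $[0,1]$, and the third slope is $-1$.
\item[-] At $Q_a^+$ the cusp has slopes in $[-1,0]$, and the third slope is $1$.
\item[-] At $P_a$ the third slope is $0$, but $\rho_a\ge0$ and all horizontal edges are below the floor.
\end{itemize}
None of these gives a tangency. By compactness of the segment, one sufficiently small smoothing of each vertex, translated along with it, works for the whole family.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:proof}
By Proposition \ref{prop:Le}, $\La(\Le)$ and $\La(f)$ are closures of the same positive braid. By Proposition \ref{prop:matrix} and cyclic rotation, $\La(r)$ is Legendrian isotopic to them. By Lemma \ref{lem:depth}, it remains to identify $F(d)$ for two choices of $d$.

\smallskip
\noindent\emph{All depths large.} The front then has the form described in Corollary \ref{cor:closure}. Its upper part consists of the $n$ tents, so $\gamma=\beta(u^{-1}w_0)$ by Lemma \ref{lem:tents}.(a). Within their parallel families, the three lines \eqref{eq:lines} have positions
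$$a,\qquad w_0(a),\qquad w_0w(a),$$
where the first is given by \eqref{eq:g}. The left bend therefore has permutation $w_0$, and the right bend has permutation $w_0ww_0=w^*$. Hence $F(d)$ represents the $(-1)$-closure of $\Delta_n\beta(u^{-1}w_0)\beta(w^*)$, which is $\La(u,w)$.

\smallskip
\noindent\emph{The depths $d_1,\dots,d_k$ large and $d_{k+1}<\frac12$.} For $a>k$ we have $g(a)=w(a)$, so the three lines \eqref{eq:lines} bound the triangle
\begin{equation}\label{eq:triangle}
K_a:=\{(x,z):\ x+z\le w(a)\le x-z,\ \ z\ge-d_a\}.
\end{equation}
Its apex $(w(a),0)$ is on the floor, and its boundary is part of the front. On $K_a$ both $x+z$ and $x-z$ are within $2d_a<1$ of $w(a)$. So the triangles are disjoint, and no other edge meets them. There are two cases:
\begin{itemize}
\item[-] If $w(a)$ is fixed by $f$, the apex is $P_a$ and $\partial K_a$ is a whole component. It is an unlinked max-tb unknot. This happens for exactly $\varphi$ values of $a$.
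\item[-] Otherwise both slanted sides continue above the floor, crossing at the apex, and $\partial K_a$ is the loop of a Legendrian Reidemeister I move. Removing it joins the two tents that have a foot at $w(a)$.
\end{itemize}
Set the unknots aside and remove the loops. What remains has the form in Corollary \ref{cor:closure}, now with $k$ strands, and $\gamma=J_k(f)$ by Lemma \ref{lem:tents}.(b). The left bend again has permutation $w_0$. The right bend is trivial, because $w(1)<\dots<w(k)$. So the remaining front represents the $(-1)$-closure of $\Delta_kJ_k(f)$, which is $\La(f)$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:braids}.(i)}\label{ssec:markov}
Take all depths large and view $F(d)$ as a link diagram in which the branch of smaller slope passes over. A crossing is positive exactly when its two branches run in the same horizontal direction. Every edge runs counterclockwise around $(0,-2n)$, so $F(d)$ is a closed braid diagram about this point. Number its positions from the outside in.

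The left bend has no crossings. In the right bend all crossings are negative, two strands cross at most once, and the permutation in the present numbering is $w^*w_0$. This bend is therefore $\beta(w^*)\Delta_n^{-1}$, and the closed braid is $R_n^+(u,w)\Delta_n^{-1}$, a conjugate of $R_n(u,w)$. In the same way, erasing the boundaries of all the triangles \eqref{eq:triangle} leaves the closed braid $J_k(f)\Delta_k^{-1}$.

Erase them in the order $a=n,\dots,k+1$. When $\partial K_a$ is reached, the other horizontal edges are deeper, and the other edges of slope $1$ below the floor have $x-z<w(a)$. So $\partial K_a$ is crossed only by edges of slope $-1$, and it passes under all of them. It also winds once around the axis. Let $m$ be the current number of strands, and let $p+1$ be the position of the loop just after its apex. Put
$$\eta:=\s_{m-1}\cdots\s_{p+1},\qquad\theta:=\s_{m-2}\cdots\s_p.$$
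Pulling the loop under the other strands to position $m$ shows that one full turn, excluding the apex, is $\eta^{-1}\gamma'\eta$. Here $\gamma'$ is the $(m-1)$-stranded braid left by erasing the loop.

If $w(a)$ is fixed by $f$, this is the whole braid, and it is conjugate to $\gamma'$ with an unlinked strand added. Otherwise the apex is a positive crossing $\s_p$. Since $\eta\s_p\eta^{-1}=\theta^{-1}\s_{m-1}\theta$, the braid $\s_p\eta^{-1}\gamma'\eta$ is conjugate to $\s_{m-1}\theta\gamma'\theta^{-1}$, a positive stabilization of a conjugate of $\gamma'$.\hfill$\Box$

\section{Concluding remarks on the statements}\label{sec:remarks}

We end by recording where our statements differ in form from those of \cite{CGGS}.

First, the half twists in Theorem \ref{thm:braids}.(i) are placed differently from those in \cite[Theorem 1.1.(i)]{CGGS}. With our placement the moves are the ordinary Markov moves, and the ordinary closures of the two braids are the smooth Richardson and juggling links compared in \cite[Section 2.4]{CGGS}.

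Second, both $J_k(f)\Delta_k$ and $\Delta_kJ_k(f)$ appear in \cite{CGGS} as expressions for $M_k(r)$. They are exchanged by numbering the strands from the other side, and they have Legendrian isotopic $(-1)$-closures.

Finally, \cite[Theorem 1.2]{CGGS} leaves the number of unknots unspecified, and the value $n-k-\varphi$ is given in \cite[Section 4.3]{CGGS}. Subsection \ref{ssec:proof} shows that $n-k-\varphi$ counts the Reidemeister I loops, and that the number of unknots is $\varphi$. For instance, $f=[2,3]$ has $\varphi=0$ and $n-k-\varphi=1$, and both $\La(u,w)=\La_{\s_1^3}$ and $\La(f)$ are connected.

\end{document}
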